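\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\PW}{\ensuremath{1|\,|B|\leq b\,|\sum w_jU_j}}
\newcommand{\PU}{\ensuremath{1|\,|B|\leq b\,|\sum U_j}}
\newcommand{\PV}{\ensuremath{1|\,\|B\|\leq V\,|\sum U_j}}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\Wone}{\ensuremath{\mathsf{W}[1]}}
\newcommand{\FPT}{\ensuremath{\mathsf{FPT}}}
\newcommand{\XP}{\ensuremath{\mathsf{XP}}}

\title{The Complexity and Approximability of Minimizing\\
the Weighted Number of Tardy Jobs with Bounded Batches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \PW{} scheduling problem, $n$ jobs are grouped into batches of at most $b$ jobs, each batch is preceded by a setup, and the goal is to minimize the total weight of the jobs whose batch ends after their due date.
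With unit weights the problem is polynomial-time solvable for $b=1$ and for $b\geq n$.
Its complexity between these extremes has been unknown since the work of Cheng and Kovalyov (2001).
Hermelin, Mnich and Omlor (2019) asked whether it is polynomial-time solvable, or at least fixed-parameter tractable for $b$ or for the number $\#p$ of distinct processing times.

We answer all three questions negatively.
With unit weights, the problem is \NP-hard for every fixed $b\geq2$, and \Wone-hard for parameter $\#p$ for every fixed $b\geq3$.

We match this with two algorithms for arbitrary weights and arbitrary $b$.
The problem is solvable in pseudopolynomial time, although the early jobs cannot be assumed to run in due date order.
It also admits a polynomial-time approximation scheme.
This is best possible, as we rule out an efficient approximation scheme unless $\FPT=\Wone$.
\end{abstract}

\section{Introduction}
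We study the total weight of tardy jobs on a machine that works in batches of bounded size.
We begin with what is known for this objective without batches.
We then turn to batch scheduling and the questions left open there, and finally state our results.

\subsection{Tardy jobs on a single machine}
An instance of $1||\sum w_jU_j$ is a set $J$ of $n$ jobs.
Job $j$ has a processing time $p_j$, a due date $d_j$ and a weight $w_j\geq1$, all non-negative integers.
The jobs are processed one at a time from time $0$.
A job is \emph{early} if it completes by its due date and \emph{tardy} otherwise, and the total weight of the tardy jobs is to be minimized.
For a set $A$ of jobs, $p(A)$ and $w(A)$ denote its total processing time and weight.

Moore~\cite{Moore} solved the unit weight case in polynomial time.
With weights the problem contains \textsc{Knapsack}, so it is \NP-hard even for a single due date~\cite{Karp}.
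It has a pseudopolynomial algorithm~\cite{LM} and an FPTAS~\cite{Sahni}.
All these algorithms use the fact that the early jobs can be processed in earliest due date (EDD) order.

Write $\#p$, $\#w$ and $\#d$ for the numbers of distinct processing times, weights and due dates.
Hermelin et al.~\cite{HKPS} proved that $1||\sum w_jU_j$ is fixed-parameter tractable for any two of these parameters together.
Heeger and Hermelin~\cite{HH} proved that it is \Wone-hard for $\#p$ alone and for $\#w$ alone.

\subsection{Batches of bounded size}
In batch scheduling we are also given an integer \emph{setup time} $\Delta\geq0$.
A schedule is a sequence $B_1,\dots,B_m$ of non-empty batches, and every job of $B_i$ completes at time
\[
  C_i=i\Delta+p(B_1\cup\dots\cup B_i)\enspace.
\]
A batch typically models a pallet, a container or a shipment, and these have limited capacity.
Cheng and Kovalyov~\cite{CK} therefore studied the model in which every batch holds at most $b$ jobs.
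Following Hermelin, Mnich and Omlor~\cite{HMO}, we denote the resulting problem by \PW, and its unit weight case by \PU.

Both extreme values of $b$ are well understood.
For $b=1$ the setup can be added to the processing times.
For $b\geq n$ the bound is void, and the EDD order remains optimal.

\begin{proposition}[\cite{Moore,LM,Sahni,HL,BK}]
If $b=1$ or $b\geq n$, then \PU{} is polynomial-time solvable, and \PW{} has a pseudopolynomial algorithm and an FPTAS.
\end{proposition}

For general $b$, maximum lateness and maximum cost can be minimized in polynomial time~\cite{HLL,GYY}.
For tardy jobs, algorithms were known only for instances with few distinct numbers.

\begin{proposition}[\cite{CK}]
Problem \PU{} is polynomial-time solvable if $\#p$ or $\#d$ is a constant.
\end{proposition}

\begin{proposition}[\cite{HMO}]\label{prop:hmo}
Problem \PW{} is fixed-parameter tractable for $\#d+\#w$ and for $\#d+\#p$.
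\end{proposition}

Hermelin, Mnich and Omlor~\cite{HMO} close by asking whether \PU{} is polynomial-time solvable, and whether it is fixed-parameter tractable for $b$ or for $\#p$.
To our knowledge, neither a pseudopolynomial algorithm nor an approximation scheme was known for general $b$, even with unit weights.

\subsection{Our contributions}
We answer these three questions, and we determine how well \PW{} can be solved exactly and approximately.
Running times count arithmetic operations on numbers of polynomial length.

\medskip\noindent\emph{Exact algorithms:}
When batches are bounded, an optimal schedule may have to fill early batches with short jobs that are due much later.
We show that these departures from the EDD order can be assumed to be nested, which makes dynamic programming possible.

\begin{theorem}\label{thm:exact}
Problem \PW{} can be solved in time $O(n\cdot b\cdot\#d^{\,3}\cdot d_{\max}^3)$, where $d_{\max}\geq1$ is the largest due date. It can also be solved in time $n^{O(\#p)}$.
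\end{theorem}

\noindent\emph{Approximation:}
Our main algorithmic result is an approximation scheme.
Rounding the weights does not suffice here, because the problem turns out to be hard with unit weights.
Rounding the processing times can make early jobs tardy.
We combine the dynamic program with a combinatorial lemma that creates room for rounding at all time scales at once, by giving up a set of jobs of small weight.

\begin{theorem}\label{thm:ptas}
For every $\varepsilon\in(0,1]$, a $(1+\varepsilon)$-approximate schedule for \PW{} can be computed deterministically in time $n^{O(1/\varepsilon)}$. The bound $b$ is part of the input.
\end{theorem}

\noindent\emph{Hardness:}
Both theorems are best possible in kind, already for unit weights and very small batches.

\begin{theorem}\label{thm:hard}
Problem \PU{} is
\begin{itemize}
\item \NP-hard, and \Wone-hard parameterized by the number of tardy jobs, for every fixed $b\geq2$;
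\item \Wone-hard parameterized by $\#p$, for every fixed $b\geq3$.
\end{itemize}
For fixed $b\geq2$ it has no FPTAS unless $\mathsf P=\NP$, and no approximation scheme with running time $g(\varepsilon)\cdot n^{O(1)}$ (EPTAS) unless $\FPT=\Wone$.
\end{theorem}

Thus $b=1$ is the only constant batch size for which Moore's problem is polynomial-time solvable, unless $\mathsf P=\NP$.
We also obtain the status of every combination of the four natural parameters.

\begin{corollary}\label{cor:tri}
Parameterize \PW{} by a non-empty subset of $\{\#p,\#w,\#d,b\}$.
The problem is fixed-parameter tractable if the subset contains $\#d$ and at least one of $\#p,\#w$.
It is \Wone-hard and in \XP{} if the subset contains $\#p$ but not $\#d$.
It is para-\NP-hard in all other cases.
\end{corollary}
\begin{proof}
The first case is Proposition~\ref{prop:hmo}, and the second follows from Theorems~\ref{thm:exact} and~\ref{thm:hard}.
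Any other subset lies in $\{\#d,b\}$ or in $\{\#w,b\}$, and these cases are covered by~\cite{Karp} and Theorem~\ref{thm:hard}.
\end{proof}

\noindent\emph{Batch volumes and batch costs:}
We finish with two related models.
In \PV, the bound is on the volume $\|B\|=p(B)$ of a batch.
For parameter $\#p$, this problem was shown in~\cite{HMO} to be at least as hard as $P||C_{\max}$, but Koana and Kumabe~\cite{KK} have since proved the latter fixed-parameter tractable.
In supply chain scheduling~\cite{HP,Chen}, a batch is a shipment with a fixed cost $f$, and the objective is $\sum w_jU_j+fm$, where $m$ counts the batches of early jobs.

\begin{theorem}\label{thm:variants}
Problem \PV{} is \Wone-hard parameterized by $\#p$.
For batches of size at most $b$ and objective $\sum w_jU_j+fm$ with integer $f\geq0$, Theorems~\ref{thm:exact} and~\ref{thm:ptas} remain true.
Even if $\Delta=0$ and $f=w_j=1$, this problem is \NP-hard for every fixed $b\geq2$, and \Wone-hard for $\#p$ for every fixed $b\geq3$.
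\end{theorem}

Table~\ref{tab} places the results next to the two classical cases.

\begin{table}[h]
\centering
\begin{tabular}{llll}
\toprule
 & $b=1$ or $b\geq n$ & General $b$ & Reference\\
\midrule
Unit weights & polynomial & \NP-hard & Theorem~\ref{thm:hard}\\
Unit weights, parameter $\#p$ & polynomial & \Wone-hard, \XP & Theorems~\ref{thm:exact}, \ref{thm:hard}\\
Arbitrary weights & pseudopolynomial & pseudopolynomial & Theorem~\ref{thm:exact}\\
Approximation & FPTAS & PTAS, no EPTAS & Theorems~\ref{thm:ptas}, \ref{thm:hard}\\
\bottomrule
\end{tabular}
\caption{The results for general $b$, and the previously known cases.\label{tab}}
\end{table}

\section{Exact algorithms}\label{sec:exact}
This section proves Theorem~\ref{thm:exact}.
Tardy jobs can always be moved to the end.
So from now on a schedule lists only batches in which every job is early, and all unlisted jobs count as tardy.
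We assume $n\geq2$ and $b\leq n$.

To see that the EDD order fails, take $b=2$, $\Delta=10$, and four jobs with $(p_j,d_j)$ equal to $(5,16)$, $(5,32)$, $(1,33)$ and $(1,33)$.
All four are early only if the first job shares its batch with one of the last two.

We will instead decompose a schedule around its shortest job.
Decomposing around an extreme job goes back to Lawler's algorithm for total tardiness~\cite{Lawler77}, which Baptiste and Jouglet~\cite{BJ} extended to unbounded batches.
For the use of exchange arguments with bounded batches, see~\cite{HLL,GYY}.

\subsection{Segments}
Number the jobs so that $p_1\geq\dots\geq p_n$, and call $j$ \emph{longer} than $j'$ if $j<j'$.
Let $d^{(1)}<\dots<d^{(\#d)}$ be the distinct due dates, and define the \emph{rank} $\rho(j)$ by $d_j=d^{(\rho(j))}$.
Put
\[
  J(k,a,c)=\{j\leq k : a\leq\rho(j)<c\}\enspace.
\]

A \emph{type} is a tuple $(k,a,c,r)$ with $0\leq k\leq n$, $1\leq a\leq\#d$, $a\leq c\leq\#d+1$ and $0\leq r<b$.
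A \emph{segment} of this type is a sequence $B_0,\dots,B_m$ of disjoint subsets of $J(k,a,c)$, with \emph{labels} $a=e_0\leq e_1\leq\dots\leq e_m$, such that
\begin{itemize}
\item $|B_0|\leq r$, and $1\leq|B_i|\leq b$ for $i\geq1$;
\item $\rho(j)\geq e_i$ for all $j\in B_i$.
\end{itemize}
The \emph{head} $B_0$ is the rest of a batch that has already been set up, and $d^{(e_i)}$ serves as a deadline for $B_i$.
With the \emph{offsets} $O_i=i\Delta+p(B_0\cup\dots\cup B_i)$, the \emph{length} and the \emph{latest start} of a segment $S$ are
\[
  \lambda(S)=O_m\qquad\text{and}\qquad s(S)=\min_{0\leq i\leq m}\bigl(d^{(e_i)}-O_i\bigr)\enspace.
\]
Its \emph{cost} is the weight of the jobs of $J(k,a,c)$ that it omits.
Let $\tau^*=(n,1,\#d+1,0)$.
A segment of type $\tau^*$ with $s(S)\geq0$ has an empty head and is a schedule, whose objective value is its cost.

A segment is \emph{tidy} if $\rho(j)<e_i$ whenever a job $j$ lies before $B_i$ and is longer than some job of $B_i$.
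A tidy segment stays tidy if we delete jobs, discard the sets $B_i$ with $i\geq1$ that become empty, and keep the other labels.

\begin{lemma}\label{lem:tidy}
There is an optimal schedule that becomes a tidy segment of type $\tau^*$ when each batch $B_i$ is labelled with the least $e$ such that $d^{(e)}\geq C_i$.
\end{lemma}
\begin{proof}
With these labels, every schedule is a segment of type $\tau^*$ with non-negative latest start.
Take an optimal schedule that minimizes $\sum_i\sum_{j\in B_i}i\cdot j$.
Suppose that $j\in B_i$ and $j'\in B_{i'}$, with $i<i'$, $j<j'$ and $\rho(j)\geq e_{i'}$.
Exchange $j$ and $j'$.
No batch changes its size, and no batch completes later, since $p_j\geq p_{j'}$.
Job $j'$ moves forward, and job $j$ completes at $C_{i'}\leq d^{(e_{i'})}\leq d_j$.
So we again have an optimal schedule.
But the sum has changed by $(i'-i)(j-j')<0$, a contradiction.
\end{proof}

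For $k=0$ the only segment is the empty one, with length $0$, cost $0$ and latest start $d^{(a)}$.
For $k\geq1$ we build segments of type $(k,a,c,r)$ by three operations.
\begin{itemize}
\item[a.] \emph{Omit.} Take a segment of type $(k-1,a,c,r)$ unchanged.
Its cost grows by $w_k$ if $a\leq\rho(k)<c$.
\item[b.] \emph{Insert}, if $r\geq1$ and $a\leq\rho(k)<c$.
Add $k$ to the head of a segment of type $(k-1,a,c,r-1)$.
The length grows by $p_k$ and the latest start drops by $p_k$.
\item[c.] \emph{Join} at $e$, if $a\leq e\leq\rho(k)<c$.
Take segments $S_1$ of type $(k-1,a,e,r)$ and $S_2$ of type $(k-1,e,c,b-1)$.
Add $k$ to the head of $S_2$, and append the result to $S_1$.
The costs add up, and the new segment $S$ has
\[
 \lambda(S)=\lambda(S_1)+\Delta+p_k+\lambda(S_2),\qquad
 s(S)=\min\{s(S_1),\ s(S_2)-\lambda(S_1)-\Delta-p_k\}\enspace.
\]
\end{itemize}
In a join, all labels of $S_1$ are at most $e$ and all labels of $S_2$ are at least $e$.
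So each operation does produce a segment of type $(k,a,c,r)$.

\begin{lemma}\label{lem:decomp}
Every tidy segment of a type with $k\geq1$ arises from tidy segments by one of these operations.
\end{lemma}
\begin{proof}
If the segment omits $k$ or has $k$ in its head, use the first or second operation.
Otherwise $k\in B_i$ for some $i\geq1$, and we put $e=e_i$.
All jobs before $B_i$ are longer than $k$, so they have rank less than $e$ by tidiness.
All jobs in $B_i,\dots,B_m$ have rank at least $e$, because labels are non-decreasing.
Hence the segment is the join at $e$ of $(B_0,\dots,B_{i-1})$ and $(B_i\setminus\{k\},B_{i+1},\dots,B_m)$.
Both parts are tidy.
\end{proof}

Applying Lemma~\ref{lem:decomp} repeatedly to a tidy segment $S$ of type $\tau^*$ gives a rooted tree of segments, the \emph{derivation} of $S$.
A node of type $(k,a,c,r)$ contains exactly the jobs of $S$ that lie in $J(k,a,c)$.
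Each join creates one batch of $S$, so there are at most $n+1$ leaves.
All leaves have depth $n$, so the derivation has at most $(n+1)^2$ nodes.

\subsection{Pseudopolynomial and XP algorithms}
\begin{proof}[Proof of Theorem~\ref{thm:exact}]
For a type $\tau$ and integers $\lambda,s\geq0$, let $F[\tau,\lambda,s]$ be the least cost of a segment of type $\tau$ that can be built by the three operations, has length $\lambda$, and has latest start at least $s$.
The value is $\infty$ if there is no such segment, which is always the case when $\lambda+s>d_{\max}$.
We also put $F=\infty$ for negative $\lambda$.

For $k=0$ the value is $0$ if $\lambda=0$ and $s\leq d^{(a)}$, and $\infty$ otherwise.
For $k\geq1$ and $\rho(k)\notin[a,c)$, it equals $F[(k-1,a,c,r),\lambda,s]$.
In the remaining case, $F[(k,a,c,r),\lambda,s]$ is the minimum of
\begin{align*}
 &F[(k-1,a,c,r),\lambda,s]+w_k,\\
 &F[(k-1,a,c,r-1),\lambda-p_k,s+p_k]\qquad(\text{if }r\geq1),\\
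 &F[(k-1,a,e,r),\lambda',s]+F[(k-1,e,c,b-1),\ \lambda-\lambda'-\Delta-p_k,\ s+\lambda'+\Delta+p_k],
\end{align*}
where the last line ranges over $a\leq e\leq\rho(k)$ and $0\leq\lambda'\leq\lambda$.
By Lemmas~\ref{lem:tidy} and~\ref{lem:decomp}, the optimum is $\min_\lambda F[\tau^*,\lambda,0]$.
There are $O(nb\,\#d^{\,2}d_{\max}^2)$ entries, and each takes time $O(\#d\cdot d_{\max})$.

Now follow the recurrence down the derivation of the schedule of Lemma~\ref{lem:tidy}, starting with $s=0$.
Every value of $\lambda$ or $s$ that we meet is the sum of at most $n$ setup times and the processing times of some set of jobs.
There are at most $(n+1)^{\#p+1}$ such sums.
Restricting the table to them gives the running time $n^{O(\#p)}$.
\end{proof}

\section{An approximation scheme}\label{sec:ptas}
We now prove Theorem~\ref{thm:ptas}.
The length of a segment is determined by its number of batches and by the jobs it omits.
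If we give up one more job $x$, then every batch that completed after $d_x$ gains $p_x$ units of slack.
For these batches, we can afford to round the contribution of omitted jobs shorter than $x$.
The omitted jobs longer than $x$ must still be known exactly.
We show that, after giving up little weight, there are only polynomially many possibilities for them.

Fix an integer $q\geq3$, and let $w_{\max}$ be the largest weight.
For $1\leq c\leq\#d+1$ let $J_c=\{j:\rho(j)<c\}$.
For disjoint job sets $Z$ and $X$, and with $p_{n+1}=0$, define
\[
 \kappa(c)=\min\bigl((X\cap J_c)\cup\{n+1\}\bigr),\qquad
 \sigma(c)=p_{\kappa(c)},\qquad
 Y_c=\{j\in Z\cap J_c: j<\kappa(c)\}\enspace.
\]
Later $Z$ will be the tardy set of an optimal schedule, and $X$ the set of jobs that we give up.
Note that $\sigma$ is non-decreasing and $\sigma(1)=0$.

\subsection{Giving up additional jobs}
\begin{lemma}\label{lem:family}
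In time $n^{O(q)}\cdot w_{\max}^{O(\log q)}$ one can compute a family $\mathcal F$ of job sets with the following property.
For every $Z\subseteq J$ there is a set $X\subseteq J\setminus Z$ with $w(X)\leq 3w(Z)/q$ such that $Y_c\in\mathcal F$ for all $c$.
\end{lemma}
\begin{proof}
The \emph{class} of job $j$ is $\gamma(j)=\lfloor\log_2w_j\rfloor$.
It lies in $\{0,\dots,L\}$, where $L=\lfloor\log_2w_{\max}\rfloor$.
Say that $x$ \emph{covers} $j$ if $x<j$ and $\gamma(x)\leq\gamma(j)$. In that case $w_x<2w_j$.
Fix $Z$, and call the jobs outside $Z$ \emph{kept}.
We construct two sets $X_1$ and $X_2$ of kept jobs, and put $X=X_1\cup X_2$.

\medskip\noindent\emph{The set $X_1$.}
Let $D_c$ consist of the jobs of $Z\cap J_c$ that are covered by a kept job of $J_c$.
These sets grow with $c$.
List the jobs of $\bigcup_cD_c$ in order of the first $c$ for which they belong to $D_c$.
For each listed job $j$, fix a kept job $x(j)\in J_c$ that covers it, for this first $c$.

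Go through the list, and colour jobs with $q$ colours as follows.
The first $q$ jobs receive distinct colours.
If a later job is among the $q$ longest jobs seen so far, it receives the colour of the job that it pushes out of this group.
Otherwise it stays uncoloured.
Consequently, whenever $|D_c|\geq q$, all $q$ colours occur on the $q$ longest jobs of $D_c$.

Choose a colour of least total weight, and let $X_1$ consist of the jobs $x(j)$ for all $j$ of this colour.
Then $w(X_1)\leq2w(Z)/q$.
If $|D_c|\geq q$, then one of the $q$ longest jobs $j$ of $D_c$ has the chosen colour.
For this job, $x(j)\in X\cap J_c$, and so $\kappa(c)\leq x(j)<j$.
Hence, for every $c$,
\begin{equation}\label{eq:few}
 |Y_c\cap D_c|<q\enspace.
\end{equation}

\noindent\emph{The set $X_2$.}
Start with $X_2=\emptyset$ and $y=n+1$.
For $c=1,\dots,\#d+1$ in turn, do the following as long as possible.
Find a kept job $x\in J_c$ with $x<y$ and
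\[
 w(\{j\in Z\cap J_c: x<j<y\})\geq q\,w_x,
\]
add $x$ to $X_2$, and set $y=x$.
Since $y$ only decreases, the sets in this inequality are disjoint for different steps.
Hence $w(X_2)\leq w(Z)/q$.
At the end of round $c$ we have $\kappa(c)\leq y$, and no further step is possible. Therefore
\begin{equation}\label{eq:light}
 w(\{j\in Y_c:j>x\})<q\,w_x\qquad\text{for every kept $x\in J_c$ with $x<\kappa(c)$.}
\end{equation}

\noindent\emph{Describing $Y_c$.}
Fix $c$ and let $V=\{j\in J_c:j<\kappa(c)\}$, so that $Y_c=V\cap Z$.
Let $x_1$ be the longest kept job of $V$, and let $x_{i+1}$ be the longest kept job of $V$ whose class is below $\gamma(x_i)$, as long as these jobs exist.
We call $x_1<\dots<x_t$ the \emph{staircase}; it may be empty.

Let $x\in V$ be kept, and let $x_i$ be the last staircase job with $x_i\leq x$.
Then $\gamma(x_i)\leq\gamma(x)$, as otherwise $x_{i+1}$ would exist and be at most $x$.
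So every kept job of $V$ is on the staircase or covered by it.
Thus the set $Y'$ of jobs of $V$ that are neither on the staircase nor covered by it is contained in $Y_c$.
Every other job of $Y_c$ is covered by the staircase, and so lies in $D_c$.
By~\eqref{eq:few}, $Y_c$ consists of $Y'$ and fewer than $q$ further jobs.

It remains to count the staircases.
There are $2^{L+1}$ choices for the set of classes $\gamma_1>\dots>\gamma_t$ of the staircase, and at most $n$ choices for $x_1$.
Suppose that $x_{i+1}$ is the $u$-th job of class $\gamma_{i+1}$ that follows $x_i$ in $V$.
The $u-1$ jobs before it belong to $Y_c$, by the choice of $x_{i+1}$.
So~\eqref{eq:light} gives $(u-1)2^{\gamma_{i+1}}<q\,2^{\gamma_i+1}$, that is,
\[
 u\leq2q\cdot2^{\gamma_i-\gamma_{i+1}}\enspace.
\]
The product of these bounds telescopes to at most $(2q)^L2^L$.
Given $V$, the staircase therefore has one of at most $2n(8q)^L\leq2n\,w_{\max}^{3+\log_2q}$ descriptions, and this list of descriptions does not depend on $Z$.

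To compute $\mathcal F$, enumerate $c$, $\kappa(c)$, a description of the staircase, and a set of fewer than $q$ further jobs.
\end{proof}

\subsection{The algorithm}
We trim the dynamic program in the usual manner~\cite{Sahni}, but on a grid of lengths that is derived from $\mathcal F$.

\begin{lemma}\label{lem:trim}
A schedule with objective value at most $1+3/q$ times the optimum can be computed in time $n^{O(q)}\cdot w_{\max}^{O(\log q)}$.
\end{lemma}
\begin{proof}
Let $N=(n+1)^2$, and let $\Lambda$ be the set of all numbers
\[
 i\Delta+p\bigl(J(k,a,c)\setminus Y\bigr)+z\sigma/N,
\]
where $0\leq i\leq n$, the triple $(k,a,c)$ comes from a type, $Y\in\mathcal F$, $\sigma\in\{0,p_1,\dots,p_n\}$, and $z$ is an integer with $-nN\leq z\leq N$.

The algorithm treats the types in order of increasing $k$.
For $k=0$, the only \emph{candidate} is the empty segment.
For $k\geq1$, the candidates of a type are all segments of that type that arise from stored segments by one operation.
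For each type, each cost $u\leq nw_{\max}$ and each $\hat\lambda\in\Lambda$, we look at the candidates of cost $u$ and length at most $\hat\lambda$.
If there are any, we store one with the largest latest start.
Finally, we return a cheapest stored segment of type $\tau^*$ with non-negative latest start.
The running time is polynomial in $n$, $w_{\max}$ and $|\mathcal F|$.

For the analysis, take the labelled optimal schedule of Lemma~\ref{lem:tidy}.
Let $Z$ be its tardy set, and let $X$ be given by Lemma~\ref{lem:family}.
Deleting $X$ yields a tidy segment $S^*$ of cost at most $(1+3/q)w(Z)$.
Consider a batch with label $e$ in the optimal schedule.
It completes by $d^{(e)}$, but after every smaller due date.
So all jobs of $X\cap J_e$ were in earlier batches.
It follows that the labels and offsets of $S^*$ satisfy
\begin{equation}\label{eq:slack}
 d^{(e_i)}-O_i\geq\sigma(e_i)\qquad\text{for all $i$.}
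\end{equation}
For the empty head, this holds because $\sigma(1)=0$.

Let $S$ be a node of the derivation of $S^*$, of type $(k,a,c,r)$ and with sets $B_0,\dots,B_m$.
It omits exactly the jobs of $Z\cup X$ in $J(k,a,c)$.
Those of them outside $Y_c$ have processing time at most $\sigma(c)$.
Hence
\[
 \lambda(S)=m\Delta+p\bigl(J(k,a,c)\setminus Y_c\bigr)-\theta\qquad\text{with }0\leq\theta\leq n\sigma(c)\enspace.
\]
Since $Y_c\in\mathcal F$, we obtain
\begin{equation}\label{eq:grid}
 \Lambda\cap[x,\,x+\sigma(c)/N]\neq\emptyset\qquad\text{for every }x\in[\lambda(S),\,\lambda(S)+\sigma(c)]\enspace.
\end{equation}

Let $\nu\leq N$ be the number of nodes in the subtree of $S$, and let $e_i$ and $O_i$ be the labels and offsets of $S$.
We claim that some stored segment $S'$ has the type and cost of $S$, and satisfies
\begin{equation}\label{eq:inv}
 \lambda(S')\leq\lambda(S)+\frac{\nu\,\sigma(c)}{N},\qquad
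 s(S')\geq\min_i\Bigl(d^{(e_i)}-O_i-\frac{\nu\,\sigma(e_i)}{N}\Bigr)\enspace.
\end{equation}
We use induction on $\nu$.
Apply the operation that produces $S$ to the stored segments that the claim provides for the children of $S$; for a leaf, take $S$ itself.
We check that this candidate satisfies~\eqref{eq:inv} with $\nu-1$ in place of $\nu$.
This is immediate except for a join at $e$, say of $S_1$ and $S_2$ with subtree sizes $\nu_1+\nu_2=\nu-1$.
There the replacement of $S_1$ has length at most $\lambda(S_1)+\nu_1\sigma(e)/N$.
The length bound follows because $\sigma(e)\leq\sigma(c)$.
The bound on the latest start follows because the extra delay $\nu_1\sigma(e)/N$ affects only the terms coming from $S_2$, and their labels satisfy $\sigma(e_i)\geq\sigma(e)$.

Now apply~\eqref{eq:grid} with $x=\lambda(S)+(\nu-1)\sigma(c)/N$, to get $\hat\lambda\in\Lambda$ with $x\leq\hat\lambda\leq x+\sigma(c)/N$.
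Our candidate has length at most $\hat\lambda$.
So the segment stored for $\hat\lambda$ satisfies~\eqref{eq:inv}, which proves the claim.

At the root, \eqref{eq:slack} and~\eqref{eq:inv} give $s(S')\geq0$.
Thus the algorithm returns a schedule that costs no more than $S^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ptas}]
Let $q=\lceil5/\varepsilon\rceil$.
For each $W\in\{w_1,\dots,w_n\}$, define new weights by $\hat w_j=\lceil qn\,w_j/W\rceil$ if $w_j\leq W$, and $\hat w_j=3qn^2$ otherwise.
Run Lemma~\ref{lem:trim} with these weights, and return the best of the resulting schedules.
This takes time $n^{O(q)}(qn)^{O(\log q)}=n^{O(1/\varepsilon)}$.

If the optimum $\mathrm{OPT}$ is $0$, every run finds a schedule without tardy jobs.
Otherwise, consider the run in which $W$ is the largest weight in an optimal tardy set $Z$.
Then $\hat w(Z)\leq qn^2$.
The tardy set that we find has new weight at most $(1+3/q)\hat w(Z)<3qn^2$, so it contains no job heavier than $W$.
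As $W\leq\mathrm{OPT}$, its original weight is at most
\[
 \frac{W}{qn}\Bigl(1+\frac3q\Bigr)\Bigl(\frac{qn\,\mathrm{OPT}}{W}+n\Bigr)
 \leq\Bigl(1+\frac3q\Bigr)\Bigl(1+\frac1q\Bigr)\mathrm{OPT}\leq(1+\varepsilon)\,\mathrm{OPT}\enspace.\qedhere
\]
\end{proof}

\section{Hardness}\label{sec:hard}
In this section we prove Theorem~\ref{thm:hard}.
Early batches will have to be filled with short jobs that are due much later.
Each such job leaves a gap, which must be closed by a long job, and the shorter the job we take, the longer its replacement.
Trade-offs of this general kind also underlie Lawler's hardness proof for tardy jobs with hard deadlines~\cite{Lawler83}.

We capture the trade-off in an auxiliary problem, \textsc{Checkpoint Selection}.
Its input consists of the following non-negative integers and sets:
\begin{itemize}
\item $N$ \emph{items} with sizes $s_1\geq\dots\geq s_N$ and prices $c_1\leq\dots\leq c_N$;
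\item a number $r\in\{1,\dots,N\}$ and a \emph{budget} $\beta$;
\item non-empty \emph{checkpoints} $A_1,\dots,A_k\subseteq\{1,\dots,r\}$ with $\max A_\ell<\min A_{\ell+1}$ and $\max A_k=r$;
\item a bound $t_i$ for each $i\in\bigcup_\ell A_\ell$.
\end{itemize}
A \emph{solution} is a sequence of $r$ distinct items, of total price at most $\beta$, that meets every checkpoint.
Checkpoint $A_\ell$ is \emph{met} if, for some $i\in A_\ell$, the first $i$ items have total size at most $t_i$.

\subsection{The construction}
Fix $b\geq3$, or fix $b=2$ and assume $k=1$.
Put
\[
 K=1+\beta+\sum_gs_g+\max_it_i,\qquad H_0=0,\qquad H_\ell=\max A_\ell+\ell,\qquad H=H_k=r+k,
\]
and let $m=H+N$.
Every job receives a \emph{level} $h\in\{1,\dots,m\}$ and an \emph{allowance} $\alpha\geq0$, and its due date is $h\Delta+\alpha$.
The levels $h$ with $H_{\ell-1}<h\leq H_\ell$ form \emph{phase} $\ell$.
For these levels we write $Q_h=((b-1)h+\ell)K$.
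Note that level $i+\ell$ is in phase $\ell$ for each $i\in A_\ell$.

All \emph{medium} jobs below have processing time $K$.
There will be $M=(b-1)m+k$ of them.
\begin{itemize}
\item Each level $h$ of phase $\ell$ has one medium \emph{test job}.
Its allowance is $Q_h+t_{h-\ell}$ if $h-\ell\in A_\ell$, and $Q_h-1$ otherwise.
\item Each level $h$ of phase $\ell$ has $b-2$ medium \emph{guard jobs}, and one more if $h=H_\ell$.
Their allowance is $Q_h+K-1$.
\item For each item $g$, level $H+g$ has $b-1$ medium jobs, a \emph{short job} of processing time $s_g$, and a \emph{long job} of processing time $2K+c_g$.
All of these have allowance
\[
 E=MK+\sum_{g'}s_{g'}+2rK+\beta\enspace.
\]
\item The setup time is $\Delta=2b\,\Omega$, where $\Omega$ is one plus the total processing time plus the largest allowance.
\end{itemize}
There are $M+2N$ jobs, and $bm=M+N+r$.
For a schedule, write $P_i=p(B_1\cup\dots\cup B_i)$.
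By the choice of $\Delta$, a job with level $h$ and allowance $\alpha$ is early in batch $B_i$ if and only if $i<h$, or $i=h$ and $P_i\leq\alpha$.
In particular, a schedule has at most $m$ batches and at most $bm$ early jobs.
So at least $N-r$ jobs are tardy.

\subsection{Correctness}
\begin{lemma}\label{lem:forward}
If the \textsc{Checkpoint Selection} instance has a solution, then some schedule has $bm$ early jobs.
\end{lemma}
\begin{proof}
Let the solution meet $A_\ell$ at $i_\ell$, and put $h_\ell=i_\ell+\ell$.
Place each guard job in the batch whose index is its level.
Do the same with the test jobs, except that those with level in $(h_\ell,H_\ell]$ go one batch earlier.
Then each batch $B_{h_\ell}$ holds $b$ medium jobs, and each of the other $r$ batches among the first $H$ holds $b-1$.
Complete these $r$ batches with the short jobs of the selected items, in the order of the solution.
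Batch $B_{H+g}$ receives the medium jobs of its level, together with the long job of $g$ if $g$ is selected, and the short job of $g$ otherwise.

Let $h$ be in phase $\ell$, and recall that all short jobs together take less than $K$.
If $h<h_\ell$, then $P_h\leq Q_h-1$.
If $h=h_\ell$, then the first $h$ batches contain the first $i_\ell$ short jobs of the solution, so $P_h\leq Q_h+t_{i_\ell}$.
If $h>h_\ell$, then $P_h\leq Q_h+K-1$, and the test job of level $h$ is not in $B_h$.
In each case the jobs of $B_h$ are early.
The last $N$ batches contain only early jobs because $P_m\leq E$.
\end{proof}

For the converse, fix a schedule with $bm$ early jobs.
It consists of exactly $m$ full batches.
Let $G=\{g_1>g_2>\cdots\}$ be the set of items whose long job is early.

\begin{lemma}\label{lem:back1}
All short and medium jobs are early, $|G|=r$, and $\sum_{g\in G}c_g\leq\beta$.
Moreover, any $i$ short jobs in the first $H$ batches have total processing time at least $s_{g_1}+\dots+s_{g_i}$.
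\end{lemma}
\begin{proof}
As $bm=M+N+r$, we have $|G|\geq r$, and exactly $|G|-r$ short or medium jobs are tardy.
Each of them has processing time at most $K$.
Batch $B_m$ contains only jobs of level $m$, so
\[
 E\geq P_m\geq MK+\sum_gs_g+2rK+(|G|-r)K+\sum_{g\in G}c_g\enspace.
\]
Since $K>\beta$, the first statement follows.

For each item $g$, there are $b(N-g+1)+|G\cap[g,N]|$ early jobs of level at least $H+g$.
The last $N-g+1$ batches are full and contain only such jobs.
So the first $H$ batches contain at most $|G\cap[g,N]|$ short jobs of items in $[g,N]$.
If they contain the short jobs of $g'_1>\dots>g'_i$, it follows that $g_j\geq g'_j$, and hence $s_{g_j}\leq s_{g'_j}$, for all $j\leq i$.
\end{proof}

\begin{lemma}\label{lem:back2}
The sequence $g_1,\dots,g_r$ meets every checkpoint, and so it is a solution.
\end{lemma}
\begin{proof}
For $0\leq h\leq H$, define $y(h)$ so that the first $h$ batches contain $h-y(h)$ short jobs.
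Then $y(0)=0$ and $y(h)\leq y(h-1)+1$.
These batches contain $(b-1)h+y(h)$ other jobs, each of processing time at least $K$, and among them are all medium jobs of level at most $h$.
Counting these medium jobs gives $y(H_\ell)\geq\ell$.
It also shows the following, for $h$ in phase $\ell$:
\begin{equation}\label{eq:ahead}
 \text{the first $h-1$ batches contain at most $y(h-1)-(\ell-1)$ jobs of level $h$.}
\end{equation}

Suppose first that $b\geq3$.
We show by induction on $h$ that $y(h)\leq\ell$ for every $h$ in phase $\ell$.
By induction $y(h-1)\leq\ell$.
There are at least two jobs of level $h$, so by~\eqref{eq:ahead} one of them lies in $B_h$.
Its allowance is less than $Q_h+K$.
Hence $((b-1)h+y(h))K\leq P_h<Q_h+K$, which gives $y(h)\leq\ell$.

In particular, $y(H_{\ell-1})\leq\ell-1$ for all $\ell$.
This also holds if $b=2$, since then $k=1$.

Now fix $\ell$, and let $h$ be the first level of phase $\ell$ with $y(h)\geq\ell$.
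Then $y(h)=\ell$ and $y(h-1)=\ell-1$.
By~\eqref{eq:ahead}, the test job of level $h$ lies in $B_h$.
The first $h$ batches contain $i=h-\ell$ short jobs, so Lemma~\ref{lem:back1} gives
\[
 P_h\geq Q_h+s_{g_1}+\dots+s_{g_i}\enspace.
\]
The test job is early.
Therefore $i\in A_\ell$ and $s_{g_1}+\dots+s_{g_i}\leq t_i$.
\end{proof}

Thus the instance has a solution if and only if the minimum number of tardy jobs is $N-r$.
The reduction takes polynomial time.
If there are $v$ distinct pairs $(s_g,c_g)$, then $\#p\leq2v+1$.

\subsection{Parameter $b$ and the number of tardy jobs}
In \textsc{Sized Subset Sum} we are given positive integers $x_1\geq\dots\geq x_N$, a number $q$ and a target.
We ask whether exactly $q$ of the integers sum to the target.
The problem is \NP-hard, and it is \Wone-hard parameterized by $q$~\cite{DF}.

\begin{lemma}\label{lem:np}
For every fixed $b\geq2$, problem \PU{} is \NP-hard, and \Wone-hard parameterized by the number of tardy jobs.
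\end{lemma}
\begin{proof}
By passing to the complement, we may ask whether $r=N-q$ of the integers have a given sum $t$.
We may assume $r\geq1$ and $0\leq t\leq rx_1$.
Let $s_g=x_g$, $c_g=x_1-x_g$ and $\beta=rx_1-t$.
Use the single checkpoint $A_1=\{r\}$ with $t_r=t$.
A sequence of $r$ items meets the checkpoint if and only if its total size is at most $t$.
It respects the budget if and only if its total size is at least $t$.
So the integers form a yes-instance if and only if the constructed jobs have a schedule with $N-r=q$ tardy jobs.
\end{proof}

An approximation scheme with $\varepsilon=1/(q+1)$ distinguishes $q$ tardy jobs from $q+1$.
This rules out an FPTAS and an EPTAS under the assumptions stated in Theorem~\ref{thm:hard}.

\subsection{Parameter $\#p$}
With few processing times, choices must be encoded by how many items of each kind are selected.
We use the checkpoints to confine these numbers to arbitrary lists.
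The first step is the standard packing of several equations into the digits of one; compare~\cite{ALW,HH}.

\begin{lemma}\label{lem:lists}
The following problem is \Wone-hard for parameter $k$.
Given $D\geq1$ in unary, non-empty lists $X_1,\dots,X_k\subseteq\{0,\dots,D\}$, and integers $\gamma_1,\dots,\gamma_k$ in binary, decide whether there are $x_\ell\in X_\ell$ with $\sum_\ell\gamma_\ell x_\ell=0$.
\end{lemma}
\begin{proof}
We reduce from \textsc{Clique}~\cite{DF}.
Suppose that we seek a clique of size $q\geq2$ in a graph with vertex set $\{0,\dots,\nu-1\}$ and at least one edge.
For $1\leq u\leq q$, take a variable $x_u$ with list $\{0,\dots,\nu-1\}$.
For $u<v$, take a variable $x_{uv}$ with list $\{\nu a+a': a\text{ is adjacent to }a'\}$.
A clique exists if and only if all differences $x_{uv}-\nu x_u-x_v$ can be made $0$.
Multiply these differences by distinct powers of $\nu^2$ and add them up.
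Each difference has absolute value below $\nu^2$, so the sum vanishes only if they all do.
\end{proof}

\begin{lemma}\label{lem:p}
For every fixed $b\geq3$, problem \PU{} is \Wone-hard parameterized by $\#p$.
\end{lemma}
\begin{proof}
We turn an instance from Lemma~\ref{lem:lists} into an instance of \textsc{Checkpoint Selection} with $k+1$ checkpoints and $4k$ kinds of items.
This suffices, as it gives $\#p\leq8k+1$.

Let $r=3Dk$, $\Gamma=1+\sum_\ell|\gamma_\ell|$ and $R=4r\Gamma$.
The \emph{heights} are the numbers $5\ell\pm1$ and $5\ell\pm2$ for $1\leq\ell\leq k$.
The \emph{payload} of height $z$ is $\pi(z)=\sum_{\ell\leq k,\ z<5\ell}\gamma_\ell$.
For each height $z$ we create $r$ items with
\[
 \text{size}\quad Rz+\pi(z)\qquad\text{and}\qquad
 \text{price}\quad R\sum_{\ell=1}^{k+1}\max\{5\ell-z,0\}-\pi(z)\enspace.
\]
Sizes and prices are positive.
Sizes increase and prices decrease with $z$, so the items can be ordered as required.

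For $\ell\leq k$, put $o_\ell=3D(\ell-1)+D$ and $\varphi_\ell=15D\binom{\ell}{2}+2D$.
Also put $\varphi_{k+1}=15D\binom{k+1}{2}$ and $T=\sum_{\ell\leq k}\gamma_\ell o_\ell$.
The checkpoints, bounds and budget are
\begin{align*}
 A_\ell&=\{o_\ell+x:x\in X_\ell\}, & t_i&=R(5\ell i-\varphi_\ell)+r\Gamma\qquad(\ell\leq k,\ i\in A_\ell),\\
 A_{k+1}&=\{r\}, & t_r&=R\bigl(5(k+1)r-\varphi_{k+1}\bigr)+T,\\
 & & \beta&=R\sum_{\ell=1}^{k+1}\varphi_\ell-T\enspace.
\end{align*}
These numbers are non-negative.
Both $T$ and any sum of at most $r$ payloads have absolute value at most $r\Gamma$.

For a selection of $r$ items, let $n_\ell$ be the number of items of height below $5\ell$.
Let $\Phi_\ell$ be the sum of $\max\{5\ell-z,0\}$ over the heights $z$ of the selected items.
The total payload is then $\Pi=\sum_{\ell\leq k}\gamma_\ell n_\ell$, and the total price is $R\sum_{\ell\leq k+1}\Phi_\ell-\Pi$.

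Suppose that $x_\ell\in X_\ell$ and $\sum_\ell\gamma_\ell x_\ell=0$.
For each $\ell\leq k$, select
\[
 D-x_\ell,\qquad 2x_\ell,\qquad 2D-2x_\ell,\qquad x_\ell
\]
items of heights $5\ell-2$, $5\ell-1$, $5\ell+1$ and $5\ell+2$, respectively.
These are $3D$ items of average height $5\ell$.
Exactly $D+x_\ell$ of them lie below $5\ell$, by a total of $2D$.
Hence $n_\ell=o_\ell+x_\ell$ for $\ell\leq k$, $n_{k+1}=r$, $\Phi_\ell=\varphi_\ell$ for all $\ell$, and $\Pi=T$.
So the total price is $\beta$.
Order the items by increasing height.
The first $n_\ell$ items have total height $5\ell n_\ell-\varphi_\ell$, and thus checkpoint $A_\ell$ is met at $n_\ell$, for every $\ell\leq k+1$.

Conversely, take a solution that meets $A_\ell$ at $i_\ell$.
Heights are integers and $R>2r\Gamma$, so the first $i_\ell$ items have total height at most $5\ell i_\ell-\varphi_\ell$.
Summing over the heights $z$ of these items, we get
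\[
 \Phi_\ell\geq\sum(5\ell-z)\geq\varphi_\ell\enspace.
\]
In the same way, the budget gives $\sum_\ell\Phi_\ell\leq\sum_\ell\varphi_\ell$.
So equality holds throughout.
No height equals $5\ell$, so the first $i_\ell$ items are exactly the selected items of height below $5\ell$.
Therefore $n_\ell=i_\ell\in A_\ell$.
The budget now reads $\Pi\geq T$, and the last checkpoint reads $\Pi\leq T$.
Hence the numbers $x_\ell=n_\ell-o_\ell\in X_\ell$ satisfy $\sum_\ell\gamma_\ell x_\ell=\Pi-T=0$.
\end{proof}

This completes the proof of Theorem~\ref{thm:hard}.

\section{Batch volumes and batch costs}
The two lemmas below prove Theorem~\ref{thm:variants}.
Both use the instances of Section~\ref{sec:hard}.
In these instances $\Delta=2b\,\Omega$, the total processing time is less than $\Omega$, and every due date is less than $m\Delta+\Omega$.

\subsection{Bounded batch volume}
\begin{lemma}
Problem \PV{} is \Wone-hard parameterized by $\#p$.
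\end{lemma}
\begin{proof}
Take an instance from Lemma~\ref{lem:p}.
Add $\Omega$ to every processing time, change the setup time to $b\,\Omega$, and set $V=(b+1)\Omega-1$.
This preserves $\#p$.
A batch has volume at most $V$ if and only if it has at most $b$ jobs, and a batch of exactly $b$ jobs takes as long as before.
A schedule with at least $bm$ jobs and more than $m$ batches would end no earlier than $m\Delta+b\,\Omega$, which is after every due date.
So in both instances, having at least $bm$ early jobs means having exactly $m$ full batches, and the same such schedules are feasible.
\end{proof}

\subsection{Batch costs}
\begin{lemma}
Theorems~\ref{thm:exact} and~\ref{thm:ptas} hold for the objective $\sum w_jU_j+fm$.
For $\Delta=0$ and $f=w_j=1$, the problem is \NP-hard for fixed $b\geq2$, and \Wone-hard for $\#p$ for fixed $b\geq3$.
\end{lemma}
\begin{proof}
For the algorithms, let every join add $f$ to the cost.
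The exchange in Lemma~\ref{lem:tidy} preserves the number of batches, and deleting $X$ in Lemma~\ref{lem:trim} does not increase it.
So both proofs apply, with costs in Lemma~\ref{lem:trim} now ranging up to $n\max\{w_{\max},f\}$.
In the final rounding, treat a positive $f$ as one more weight.
The objective value is a sum of at most $n$ terms, one for each tardy job and one for each batch.
The same estimate therefore holds when $W$ is the largest term of an optimal solution.

For hardness, take an instance with $n$ jobs from Lemma~\ref{lem:np} or Lemma~\ref{lem:p}, with its number $m$ of levels.
Add $2\Omega$ to every processing time, and set the setup time to $0$.
Again, full batches take as long as before.
At most $bm$ jobs can be early, since $(bm+1)\cdot2\Omega$ exceeds every due date.
A schedule with $u\leq bm$ early jobs has objective value at least $n-u+u/b\geq n-bm+m$.
As $b\geq2$, the value $n-bm+m$ is attained exactly by the schedules with $m$ full batches.
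\end{proof}

\section{Discussion and Open Problems}
We have shown that a bound on the batch size makes minimizing the number of tardy jobs weakly \NP-hard, and that the weighted problem has a PTAS but no EPTAS, unless $\FPT=\Wone$.
Together with the algorithms of Hermelin, Mnich and Omlor~\cite{HMO}, our results classify the problem for every combination of $\#p$, $\#w$, $\#d$ and $b$.

Some questions remain.
Our reduction for $\#p$ needs guard jobs at every level, and we do not know whether \PU{} is fixed-parameter tractable for $\#p$ when $b=2$.
We have not optimized running times, and it would be useful to reduce the cubic dependence on $d_{\max}$ in Theorem~\ref{thm:exact}.
Finally, total tardiness can be minimized in pseudopolynomial time when batches are unbounded~\cite{BJ}.
We do not know whether this is also possible when they are bounded.

\begin{thebibliography}{99}
\bibitem{ALW} A.~Abboud, K.~Lewi, and R.~Williams. Losing weight by gaining edges. In \emph{Proc. ESA}, pages 1--12, 2014.
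\bibitem{BJ} P.~Baptiste and A.~Jouglet. On minimizing total tardiness in a serial batching problem. \emph{RAIRO Oper. Res.}, 35(1):107--115, 2001.
\bibitem{BK} P.~Brucker and M.~Y. Kovalyov. Single machine batch scheduling to minimize the weighted number of late jobs. \emph{Math. Methods Oper. Res.}, 43(1):1--8, 1996.
\bibitem{Chen} Z.-L. Chen. Integrated production and outbound distribution scheduling: Review and extensions. \emph{Oper. Res.}, 58(1):130--148, 2010.
\bibitem{CK} T.~C.~E. Cheng and M.~Y. Kovalyov. Single machine batch scheduling with sequential job processing. \emph{IIE Trans.}, 33:413--420, 2001.
\bibitem{DF} R.~G. Downey and M.~R. Fellows. Fixed-parameter tractability and completeness II: On completeness for W[1]. \emph{Theoret. Comput. Sci.}, 141:109--131, 1995.
\bibitem{GYY} Z.~Geng, J.~J. Yuan, and J.~L. Yuan. Scheduling with or without precedence relations on a serial-batch machine to minimize makespan and maximum cost. \emph{Appl. Math. Comput.}, 332:1--18, 2018.
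\bibitem{HP} N.~G. Hall and C.~N. Potts. Supply chain scheduling: Batching and delivery. \emph{Oper. Res.}, 51(4):566--584, 2003.
\bibitem{HLL} C.~He, H.~Lin, and Y.~Lin. Bounded serial-batching scheduling for minimizing maximum lateness and makespan. \emph{Discrete Optim.}, 16:70--75, 2015.
\bibitem{HH} K.~Heeger and D.~Hermelin. Minimizing the weighted number of tardy jobs is W[1]-hard. In \emph{Proc. ESA}, 2024. arXiv:2401.01740.
\bibitem{HKPS} D.~Hermelin, S.~Karhi, M.~Pinedo, and D.~Shabtay. New algorithms for minimizing the weighted number of tardy jobs on a single machine. \emph{Ann. Oper. Res.}, 298:271--287, 2021.
\bibitem{HMO} D.~Hermelin, M.~Mnich, and S.~Omlor. Single machine batch scheduling to minimize the weighted number of tardy jobs. arXiv:1911.12350, 2019.
\bibitem{HL} D.~S. Hochbaum and D.~Landy. Scheduling with batching: Minimizing the weighted number of tardy jobs. \emph{Oper. Res. Lett.}, 16(2):79--86, 1994.
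\bibitem{Karp} R.~M. Karp. Reducibility among combinatorial problems. In \emph{Complexity of Computer Computations}, pages 85--103, 1972.
\bibitem{KK} T.~Koana and S.~Kumabe. High-multiplicity bin packing is FPT. arXiv:2609.16923, 2026.
\bibitem{Lawler77} E.~L. Lawler. A ``pseudopolynomial'' algorithm for sequencing jobs to minimize total tardiness. \emph{Ann. Discrete Math.}, 1:331--342, 1977.
\bibitem{Lawler83} E.~L. Lawler. Scheduling a single machine to minimize the number of late jobs. Technical report, University of California, Berkeley, 1983.
\bibitem{LM} E.~L. Lawler and J.~M. Moore. A functional equation and its application to resource allocation and sequencing problems. \emph{Management Sci.}, 16(1):77--84, 1969.
\bibitem{Moore} J.~M. Moore. An $n$ job, one machine sequencing algorithm for minimizing the number of late jobs. \emph{Management Sci.}, 15(1):102--109, 1968.
\bibitem{Sahni} S.~K. Sahni. Algorithms for scheduling independent tasks. \emph{J. ACM}, 23(1):116--127, 1976.
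\end{thebibliography}

\end{document}
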